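\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{corollary}[tm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Torsion of rational elliptic curves]{Torsion of rational elliptic curves in degree $2^k$, and in every degree divisible by neither $6$ nor $9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

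\begin{abstract}
We classify the torsion groups of rational elliptic curves over number fields of degree $d$, for every $d$ divisible by neither $6$ nor $9$. This covers all degrees prime to $3$, and in particular all powers of $2$. The classification is explicit and unconditional. We also show that a classification in all degrees would decide Serre's uniformity question for a set of primes of positive density.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Phi(d)$ be the set of groups $E(K)_{tors}$, where $K$ is a number field of degree $d$ and $E/K$ is an elliptic curve. Let $\Phi_\Q(d)$ be the subset coming from curves defined over $\Q$. For $m\mid n$ we write $(m,n)$ for $\Z/m\Z\oplus\Z/n\Z$, and $(n)$ for $\Z/n\Z$. By Mazur's theorem \cite{maz1},
\begin{equation}\label{mazur}
\Phi(1)=\{(n): n\leq 12,\ n\neq 11\}\cup\{(2,2n): n\leq 4\}.
\end{equation}
The sets $\Phi(d)$ are now known for $d\leq 6$ \cite{kam,km,dehmz,dn,naj5,naj6}. Najman \cite[Theorems 1 and 2]{naj} determined $\Phi_\Q(2)$ and proved that
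\begin{equation}\label{cubic}
\Phi_\Q(3)=\Phi(1)\cup\{(13),(14),(18),(21),(2,14)\}.
\end{equation}
Since then $\Phi_\Q(d)$ has been found for $d=4$ \cite{chou,gn}, for $d=5$ \cite{gj}, for $d=6$ \cite{dg6,guz,ag}, for $d=7$ and $d$ prime to $210$ \cite{gn}, and for the other products of two primes \cite{guz2}. Gonz\'alez-Jim\'enez and Najman \cite{gn2} conjectured the answer for $d\leq 23$ on the basis of a computer search. None of these theorems reaches a degree divisible by $8$.

We determine $\Phi_\Q(d)$ with no bound on the power of $2$ in $d$. The $2$-primary torsion is then unbounded, and its field of definition can overlap with those of the $3$- and $5$-torsion. For $T\simeq(m,n)$ put
$$\delta(T)=m\,\varphi(m)\,n^2\prod_{p\mid n}(1-p^{-2}),$$
which is the number of embeddings of $T$ into $(\Q/\Z)^2$. Write $T_p$ for the $p$-Sylow subgroup of $T$. Our main result is as follows.

\begin{tm}\label{main}
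Let $d$ be a positive integer divisible by neither $6$ nor $9$. A group $T$ belongs to $\Phi_\Q(d)$ if and only if at least one of the following holds.
\begin{itemize}
\item[a)] $T\in\Phi(1)$.
\item[b)] $T$ appears in Table \ref{tab1} and $\delta(T)/g$ divides $d$.
\item[c)] For some $q\in\{1,2,7,11,19,43,67,163\}$, one of the numbers $2\prod_pc_p$ and $\prod_pr_p$ given by Table \ref{tab2} is defined and divides $d$.
\item[d)] $T\simeq(2^a,3\cdot2^b)$ with $b\geq1$ and $0\leq b-a\leq2$, and $2^{a+b}$ divides $d$.
\item[e)] For a prime $p\equiv2,5\pmod 9$ and some $b\geq 1$, either $T\simeq(p^b)$ or $(3p^b)$ and $\frac13(p^2-1)p^{2b-2}$ divides $d$, or $T\simeq(p^b,p^b)$ or $(p^b,3p^b)$ and $\frac23(p^2-1)p^{2b-2}$ divides $d$.
\end{itemize}
\end{tm}

\begin{table}[ht]
\begin{tabular}{r|l|l}
row & $T$ & $g$\\ \hline
1 & $(3,3)$; $(4,4)$ & $24$; $48$\\
2 & $A_2$ of order $\geq16$ and exponent $\geq 8$ & $96$\\
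3 & $A_2\oplus(3)$, with $A_2$ of exponent $\geq4$ & $96$\\
4 & $A_2\oplus(3,3)$ & $72$\\
5 & $A_2\oplus A_5\oplus C$ & $144$ if $A_2\supset(8,8)$, otherwise $72$\\
6 & $A_5\oplus C$, with $|A_5|\geq25$ & $120$\\
7 & $A_5\oplus(3)$ & $96$ if $A_5$ is cyclic, otherwise $192$\\
8 & $A_5\oplus(3,3)$ & $72$\\
9 & $(7^b)\oplus C$ & $48$\\
10 & $A_{11}\oplus C$ & $24$ if $A_{11}$ is cyclic, otherwise $120$\\
11 & $(13^b)\oplus C$ & $42$\\
12 & $A_{17}\oplus C$ & $36$ if $A_{17}$ is cyclic, otherwise $72$\\ \hline
13 & $(18)$; $(2\cdot5^{b+1})$; $(2\cdot11^b)$; $(13^b)$ & $72$; $120$; $24$; $56$\\
14 & $(2\cdot7^b)$; $(2,2\cdot7^b)$; $(3\cdot7^b)$ & $48$; $96$; $128$
\end{tabular}
\medskip
\caption{Here $A_p$ is any nontrivial abelian $p$-group with at most two generators, $C$ is $0$ or $(3)$, and $b\geq1$. Rows 13 and 14 matter only when $3\mid d$.}\label{tab1}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
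\begin{tabular}{l|ll|ll}
$p$ in $\Q(\sqrt{-q})$ & $c_p$ & defined if & $r_p$ & defined if\\ \hline
split & $\varphi(p^a)\varphi(p^b)$ & always & $2^a\varphi(p^b)^2$ & $p^a\leq2$\\
inert & $(p^2-1)p^{2b-2}$ & $a=b$ & $(p^2-1)p^{2b-2}$ & $a=0$\\
$p=q>2$ & $\varphi(p^{a+b})/2$ & $b-a\leq1$ & $\varphi(p^{2b-1})/2$ & $a=0$\\ \hline
$p=q=2$ & $2^{a+b-1}$ & $b-a\leq1$, $b\leq2$ & $2^{a+b-1}$ & $a\leq1$, $b-a\leq1$\\
 & $2^{a+b-2}$ & $b-a\leq1$, $b\geq3$ & $2^{2b-3}$ & $a=1$, $b\geq3$\\ \hline
$p=2$, $q=1$ & $\lceil2^{a+b-3}\rceil$ & $b-a\leq1$ & $\lceil 2^{a+b-2}\rceil$ & $a\leq1$, $b\leq2$\\
 & $2^{a+b-2}$ & $b-a\in\{2,3\}$ & $2^{2b-4}$ & $a\leq1$, $b\geq3$
\end{tabular}
\medskip
\caption{The factors for $T_p\simeq(p^a,p^b)\neq0$. If $T_p=0$ then $c_p=r_p=1$, except that both are undefined when $p=2$ and $q\in\{1,2,7\}$.}\label{tab2}
\end{table}

Parts c), d) and e) come from curves with complex multiplication (CM). For $d=3$ the theorem reduces to \eqref{cubic}, which we use as an input when $3\mid d$. For the first powers of $2$ it gives the following.

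\begin{corollary}
The groups in $\Phi_\Q(d)$ but not in $\Phi_\Q(d/2)$ are
\begin{align*}
d=8:\quad&(17),(21),(30),(32),(2,20),(2,24),(3,12),(4,12);\\
d=16:\quad&(40),(48),(2,30),(2,32),(3,15),(4,16),(4,20),(5,15),(6,12),(8,8);\\
d=32:\quad&(34),(39),(60),(64),(68),(2,34),(2,40),(2,48),(2,68),(3,24),(4,24),\\
&(4,40),(5,10),(5,20),(8,16),(8,24),(10,10),(10,20),(12,12).
\end{align*}
\end{corollary}

As in \cite{gn}, we read degrees of torsion subgroups as lengths of Galois orbits. The known classifications of $p$-adic images treat one prime at a time, and most of our work concerns the interaction of $2$ with $3$ and $5$. For this we descend through subgroups of index $2$, as Rouse and Zureick-Brown do in \cite{rzb}. Coprimality of the forms that define cusps and elliptic points then reduces the problem to elliptic curves of rank $0$. We use published tables, but no new machine computation.

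Two related results hold in all degrees. Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{gl} found the least degrees of the $2$-groups on non-CM curves, which is essentially row 2. Terao \cite{ter} determined the degrees of the non-CM points on $X_1(n)$ with rational $j$-invariant, assuming a conjecture of Zywina. Our treatment of CM curves adapts ideas of Bourdon, Clark and Stankewicz \cite{bc,bcs} to curves that may be twisted only over $\Q$.

We do not treat degrees divisible by $6$ or $9$. Section \ref{sec:serre} describes an obstacle to treating all of them.

\section{Conventions and notation}

In what follows $E$ is an elliptic curve over $\Q$ and $K$ is a number field of degree $d$. Isogenies are cyclic and defined over $\Q$, and curves are labelled as in \cite{cre}. We write $G(p)$ and $G(p^\infty)$ for the mod $p$ and $p$-adic Galois images of $E$, and put
$$F=\Q(E[3]),\qquad L=\Q(E[2^\infty]).$$
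If $E$ has no $3$-isogeny, then $G(3)$ is $\GL_2(\F_3)$, its $2$-Sylow subgroup $SD_{16}$, or the dihedral group $D_4$ of order $8$. If $G(3)$ is a $2$-group then $j(E)$ is a cube, because $\Delta^{1/3}\in F$.

For $x,y\in\Q^*$ we write $x\sim y$ if $xy$ is a square. Let $W\subset\Q^*$ be the group generated by $-1$, $2$ and the squares, and let $W_p=W\cup pW$.

For a finite subgroup $T\subset E(\overline\Q)$ put $e(T)=[\Q(T):\Q]$. This is the length of the Galois orbit of the inclusion of $T$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[a)] If $T\subset T'$, then $e(T')/e(T)$ is an integer not exceeding $\delta(T')/\delta(T)$.
\item[b)] If $E$ has no CM, then $\delta(T_p)$ divides $[\GL_2(\Z_p):G(p^\infty)]\,e(T_p)$.
\item[c)] Every group $E(K)_{tors}$ is also the torsion group of $E$ over an extension of $K$ of any prescribed degree $r$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts a) and b) hold because $\GL_2(\widehat\Z)$ acts transitively on the embeddings of a given group. For c), the torsion points of degree at most $r$ over $K$ generate a number field, and we take an extension of $K$ linearly disjoint from it.
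\end{proof}

Suppose that $E$ has a $p$-isogeny and $T_p\neq0$. Then $E$, or its image under the isogeny, has a point of order $p$ over $\Q(T_p)$ which generates a Galois-stable subgroup. We call this curve $E^*$ and denote by $\lambda$ the character by which Galois acts on the subgroup. The field $\Q(\lambda)$ cut out by $\lambda$ lies in $\Q(T_p)$. The torsion of order prime to $p$ of $E$ and of $E^*$ are isomorphic Galois modules.

Following \cite{gn}, 5Ns is the normalizer of the diagonal subgroup of $\GL_2(\F_5)$, of order $32$. Its subgroup 5Ns.2.1, of order $16$, consists of the matrices $\diag(x,\pm x)$ and the antidiagonal matrices of non-square determinant. We use the following known results.

\begin{tm}\label{known}
Suppose that $E$ has no CM.
\begin{itemize}
\item[a)] \cite{maz2,ken} If $E$ has an $n$-isogeny, then $n\leq18$ with $n\neq14$, or $n\in\{21,25,37\}$. For $n=11$ we have $j(E)\in\{-11^2,-11\cdot131^3\}$, and for $n=17$ we have $j(E)\in\{-17\cdot373^3/2^{17},-17^2\cdot101^3/2\}$.
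\item[b)] \cite{zyw,fl}, \cite[Tables 1 and 2]{gn} Let $P$ have prime order $p$ and degree $e$. If $3\nmid e$, then either $p=3$, or $p\leq17$ and $E$ has a $p$-isogeny, or $p=5$, $8\mid e$ and $G(5)$ is {\rm 5Ns} or {\rm 5Ns.2.1}. If $pe$ is odd and $9\nmid e$, then $p\leq13$ and $E$ has a $p$-isogeny. If $p=11$ then $5\mid e$. If $p=17$ and $E$ has a $17$-isogeny, then $8\mid e$ and $|G(17)|=2^6\cdot17$.
\item[c)] \cite{rzb,gre,grss} The index of $G(2^\infty)$ divides $64$ or $96$. If $E$ has a $p$-isogeny with $p\geq5$, the $p$-part of the index of $G(p^\infty)$ is $1$, except that it is $5$ when $p=5$ and the isogeny class of $E$ contains a $25$-isogeny.
\item[d)] \cite{dg} If $G(5)\subset{\rm 5Ns}$, then $E$ has no $2$-isogeny and no $3$-isogeny. The curves with a $5$-isogeny and $G(3)=D_4$ are those with $j(E)=11^3/2^3$ or $-29^3\cdot41^3/2^{15}$.
\end{itemize}
\end{tm}

Part d) records the rational points on the genus one curves of types [2B,\,5Ns], [3B,\,5S4] and [3Ns,\,5B] in \cite{dg}, and is unconditional.

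\section{Torsion of rational elliptic curves with complex multiplication}

Let $E$ have CM by an order $\OO$ of $k=\Q(\sqrt{-q})$. Then $\OO$ is maximal or has discriminant $-12$, $-16$, $-27$ or $-28$. Identify $E(\mathbb C)$ with $\mathbb C/\OO$ and put $U=(\OO\otimes\widehat\Z)^\times$.

We recall the standard description of the Galois action (see \cite[Chapter II]{sil}). The Hecke character of $E$ has the form $\alpha\OO\mapsto\chi(\alpha)^{-1}\alpha$, where $\chi:U\to\OO^\times$ is the identity on $\OO^\times$. The image of $\Gal(\overline\Q/k)$ in $U$ is $\ker\chi$. Since $E$ is defined over $\Q$, the character $\chi$ commutes with complex conjugation and restricts on $\widehat\Z^\times$ to the quadratic character of $k$. An automorphism that is nontrivial on $k$ acts as $z\mapsto u\bar z$ with $u\in U$, and for complex conjugation $u\in\OO^\times$. The quadratic twist by $\disc k$ keeps $\chi$ and changes the sign of this unit.

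The module $k/\OO$ is the Pontryagin dual of $\OO\otimes\widehat\Z$. So every finite $\OO$-submodule of $E(\overline\Q)$ is $M=E[\fa]$ for an ideal $\fa$, and $M\simeq\OO/\fa$ as a group. Let $U_\fa$ be the kernel of $U\to(\OO/\fa)^\times$. Then
\begin{equation}\label{cmdeg}
[k(M):k]=|(\OO/\fa)^\times|/t,\qquad t=[\OO^\times:\chi(U_\fa)].
\end{equation}
There are two restrictions on $t$.
\begin{itemize}
\item[(i)] If $t=|\OO^\times|$, then $\disc k$ divides the exponent of $M$. To see this, restrict $\chi$ to $\widehat\Z^\times$.
\item[(ii)] If $\OO=\Z[i]$ and $t>1$, then $E[2]\subset M$. Indeed, the component of $\chi^2$ at an odd prime is quadratic and invariant under conjugation. It therefore factors through the norm and is trivial on $i$, so the component at $2$ is nontrivial on $i$.
\end{itemize}
For $\disc\OO\in\{-4,-8,-12,-16,-28\}$ write $\OO=\Z[\omega]$ with $\omega^2=\frac14\disc\OO$. In these cases the factor at $2$ of $|(\OO/\fa)^\times|$ is $|M_2|/2$ when $M_2\neq0$, and $\OO$ has a quotient $(2^a,2^b)$ if and only if $\omega^2$ is a square modulo $2^{b-a}$.

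\begin{lemma}\label{real}
Suppose $k\not\subset K$. Let $T=E(K)_{tors}$ and $M=\OO T=E[\fa]$. Then $\fa=\bar\fa$ and $e(T)=[k(M):k]$. If $T_p\simeq(p^a,p^b)\neq0$, then $p^a\leq2$ and the following hold.
\begin{itemize}
\item[a)] If $p\nmid\disc\OO$, then $a=0$ and $M_p=E[p^b]$. If $p=q\neq3$, then $|M_p|\geq p^{2b-1}$.
\item[b)] If $p=2$ and $\disc\OO\in\{-4,-12,-28\}$, then $|M_2|\geq2^{a+2b-1}$.
\item[c)] Let $p=2$. If $\disc\OO=-8$ and $b\geq2$, then $a=1$. If $\disc\OO=-16$ and $b\geq3$, then $a=1$ and $|M_2|\geq2^{2b-2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Some $\sigma:z\mapsto u\bar z$ fixes $K$. It preserves $M$, so $\fa=\bar\fa$, and $e(T)=[k(T):k]=[k(M):k]$. As $\sigma^2=u\bar u$ fixes $T$, we have $u\bar u\equiv1$ and $\det\sigma\equiv-1\pmod{p^b}$. Hence $p^a\leq2$. Part a) follows from $\fa=\bar\fa$, since $\sigma$ acts nontrivially on $E[2]$ when $\disc\OO$ is odd.

In the other cases $\sigma=-1$ on $\omega T$, so $T_2\cap\omega T_2\subset T[2]$ and $|M_2|\geq|T_2|\,|\omega T_2|/2^{a+1}$. In b) the element $\omega$ is a $2$-adic unit, and the bound follows.

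In c) the congruence $u\bar u\equiv1$ forces $u\equiv1\pmod 2$, so $\sigma$ fixes $E[2]$. If $a=0$, it follows that $E[2]\not\subset M$, so $M_2=T_2$. Then $\omega$ acts on $T_2$ as a multiple of $2^{b-1}$, and $\omega^2T_2=0$, which is false. So $a=1$. The last bound follows from $|\omega T_2|\geq|T_2|/4$.
\end{proof}

The next result holds in every degree.

\begin{proposition}\label{cm}
Let $q\neq3$. A group $T$ is the torsion group over a field of degree $d$ of a rational elliptic curve with CM by an order of $\Q(\sqrt{-q})$ if and only if $2\prod c_p$ or $\prod r_p$ is defined and divides $d$.
\end{proposition}
\begin{proof}
Let $T=E(K)_{tors}$. For $q\in\{1,2,7\}$ the curve has a rational point of order $2$, so $T_2\neq0$. If $k\subset K$, then $T=E[\fa]$ for some $\fa$, and $2[k(T):k]$ divides $d$. Evaluating \eqref{cmdeg} prime by prime shows that every $c_p$ is defined and that $\prod c_p$ divides $[k(T):k]$. Here $t$, bounded by (i) and (ii), is absorbed in the factor at the ramified prime. If $k\not\subset K$, the same computation with Lemma \ref{real} shows that $\prod r_p$ is defined and divides $d$.

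For the converse, start with a curve in the isogeny class of conductor $q^2$ if $q>2$, or of conductor $256$ if $q=2$, or $32$ if $q=1$. Its character $\chi$ is defined modulo $\sqrt{-q}$, $\sqrt{-2}^{\,5}$ or $(1+i)^3$ in the maximal order.

To obtain $2\prod c_p$, choose $\fa$ with $\OO/\fa\simeq T$. We take $\OO$ maximal, with two exceptions. If $q=7$ and $T_2$ is cyclic, take $\disc\OO=-28$. If $q=1$ and $T_2\simeq(2^a,2^{a+2})$ or $(2^a,2^{a+3})$, take $\OO=\Z[2i]$, with the $2$-part $\fa_2$ generated by $2^a\cdot2i$ or $2^a(2+2i)$. For $\fa_2=2i\OO$ we also twist by $2$, which makes $\chi(1+2i)=1$. In each case \eqref{cmdeg} equals $\prod c_p$.

If $\chi(U_\fa)$ has order $w>1$, we now replace $E$ by its twist of order $w$ by a large prime $\ell$. This does not change $t$. Afterwards $U_\fa\cap\ker\chi$ has the same projection as $U_\fa$ at every prime other than $\ell$, and a projection of index at most $w$ at $\ell$. Every prime of $\OO$ of norm $2$ contains $\fa$, so the points fixed by this group are exactly those of $E[\fa]$. Thus $E(k(E[\fa]))_{tors}=E[\fa]$.

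To obtain $\prod r_p$, make the same construction with a module $M$ stable under conjugation, and take the real subfield of $k(M)$. The torsion over this field is $M\cap E(\mathbb R)$. For $\OO\neq\Z[i]$ we may assume that complex conjugation acts as $z\mapsto-\bar z$. Choose $M_p$ as follows.
\begin{itemize}
\item For $p$ unramified in $k$, take $E[p^b]$. Use $\disc\OO=-28$ if $p=2$ and $a=1$.
\item For $p=q$, take $E[\sqrt{-q}^{\,2b-1}]$, except that $M_2=E[2]$ if $T_2\simeq(2,2)$.
\item For $p=2$ and $q=1$, take $E[(1+i)^{2b-1}]$ on $y^2=x^3+4x$ if $a=0$. If $a=1$, take $E[2^b]$ on $y^2=x^3-x$ for $b\leq2$, and $E[2^{b-1}i]$ with $\OO=\Z[2i]$ for $b\geq3$.
\end{itemize}
Then $M\cap E(\mathbb R)\simeq T$, and \eqref{cmdeg} equals $\prod r_p$. Lemma \ref{basic} c) gives the multiples of these degrees.
\end{proof}

\begin{proposition}\label{cm3}
The groups in Theorem \ref{main} d) and e) occur in the stated degrees. If $q=3$ and $d$ is divisible by neither $6$ nor $9$, then $T=E(K)_{tors}$ satisfies one of the conditions of Theorem \ref{main}.
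\end{proposition}
\begin{proof}
For d), use the curve of conductor $36$ with $\disc\OO=-12$ and a rational point of order $3$. Its character is defined modulo $\sqrt{-3}$. For e), there is a curve with $j=0$ for which $\chi^2$ is defined modulo $p$. For $p=2$ it is $y^2=x^3+1$. For $p>2$ take a curve whose mod $p$ image has index $3$ in the normalizer of a non-split Cartan subgroup \cite[\S1.9]{zyw}. After a quadratic twist $E[\sqrt{-3}]$ is rational, and then $\chi^3$ is defined modulo $\sqrt{-3}$. The construction of Proposition \ref{cm} now applies, with $\fa=p^b\OO$ or $p^b\sqrt{-3}\,\OO$ in case e).

For the second claim write $\OO T=E[\fa]$. If $d$ is odd, then $k\not\subset K$, and by Lemma \ref{real} a prime $p\geq5$ dividing $|T|$ would make \eqref{cmdeg} even. So $e(T)$ divides $3$ and \eqref{cubic} applies.

Let $3\nmid d$. If $T_p\neq0$, the factor at $p$ of $|(\OO/\fa)^\times|$ is divisible by $3$, unless $|\OO/\fa_p|=3$, or $p=2$ and $\disc\OO=-12$.

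Suppose $3\nmid t$. Then $T\subset(3)$, or $\disc\OO=-12$ and $T\simeq(2^a,2^b)\oplus C$. In the latter case, if $k\subset K$ then $b-a\leq2$ and $2^{a+b}\mid d$. This is d), or c) with $q=7$ when $C=0$. If $k\not\subset K$, Lemma \ref{real} b) shows that $a\leq 1$ and that $\delta(T_2)/3$ divides $d$. This is covered by a) and rows 2 and 3.

Suppose $3\mid t$. Then $\OO$ is maximal and $9\nmid|(\OO/\fa)^\times|$. The conductor of $\chi^2$ divides $\fa$ and is stable under conjugation. Hence $\fa$ is generated by $3$, $p^b$ or $p^b\sqrt{-3}$, with $p$ inert and $9\nmid p^2-1$. This is covered by a), row 1 and e).
\end{proof}

\section{Auxiliary results}

From here until the end of Section \ref{sec:proof}, the curve $E$ has no CM. We begin with the Diophantine input.

\begin{lemma}\label{points}
Let $x\in\Q$.
\begin{itemize}
\item[a)] If $x(x-1)(x-9)\in W$, then $x=\pm3$. If $x(x-1)(x+3)\in W$, then $x\in\{-1,3\}$. If $x(x^2-x+1)$ lies in $W$ or is $\sim-3$, then $x=\pm1$.
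\item[b)] If $x^3+1\in W_3$ and $x\neq0,2$, then $x^3+1\sim2$ or $-6$.
\item[c)] If $(x+1)(x^2+4)\in W_5$ and $x\neq0,4$, then this number is $\sim-2$ or $10$. We never have $x(x+1)(x-4)\sim\pm1$.
\item[d)] If $x^3+4\sim1$ or $(x-2)(x^3-3x-18)\sim1$, then $x=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Each assertion lists the torsion points of elliptic curves that have rank $0$ by \cite{cre}. They are quadratic twists of curves of conductor $24$ in a), $36$ in b), and $20$ and $40$ in c). In d) they have conductors $108$ and $90$. All the conductors involved are at most $1600$.
\end{proof}

\begin{lemma}\label{descent}
\begin{itemize}
\item[a)] If $y$ and $1+y^3$ both lie in $W_3$, then $y\in\{1,2,\frac12\}$.
\item[b)] Let $u,v$ be nonzero coprime integers and $Q=u^2-2uv-v^2$. If $uv/Q$ is a cube, then neither $Q$ nor $uv/Q$ lies in $W_3$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Suppose $y\neq2,\frac12$. Lemma \ref{points} b), applied to $y$ and $1/y$, gives $y\sim1$ or $-3$. If $y\sim-3$, one of $1+y^{\pm3}$ is a $3$-adic square, whereas $2$ and $-6$ are not. So $y$ is a square. Then the numerators of $1+y$ and $y^2-y+1$ are coprime, and the second is prime to $6$. Hence $y^2-y+1\sim1$, and $y=1$ by Lemma \ref{points} a).

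b) If $u$ and $v$ were both odd, we would have $\ord_2(uv/Q)=-1$. So $Q$ is odd and prime to $uv$, and $u,v,Q$ are cubes. Also $3\nmid Q$. If the claim fails, then $Q=\pm y^6$. Now
$$(u-v)^2=Q+2v^2,\qquad(u+v)^2=-Q+2u^2,$$
so $y^6+2x^6$ is a square for some $x\neq0$. Thus $(2x^2/y^2)^3+4\sim1$, contradicting Lemma \ref{points} d).
\end{proof}

Up to the end of Proposition \ref{cube} we assume that $E$ has a rational point of order $2$, and write
$$E:y^2=x(x^2+Ax+B),\qquad B'=A^2-4B,\qquad h=16B'/B.$$
Then $j(E)=(h+16)^3/h$, $h\sim BB'$ and $h+64\sim B$. The group $G=G(2^\infty)$ lies in the pro-$2$ group
$$\Gamma=\left\{\sm{\alpha}{\beta}{2\gamma}{\alpha'}\right\}\subset\GL_2(\Z_2),$$
and the characters $(-1)^\gamma$ and $(-1)^\beta$ cut out $\Q(\sqrt B)$ and $\Q(\sqrt{B'})$. Passing to the $2$-isogenous curve $E'$ conjugates $G$ by an element normalizing $\Gamma$, swaps the square classes of $B$ and $B'$, and replaces $h$ by $2^{12}/h$.

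For a subgroup $T_2\simeq(2^a,2^b)\neq0$ put $D=D(T_2)=\delta(T_2)/3$. So $D=2^{2b-2}$ if $a=0$, and $D=2^{2a+2b-3}$ otherwise. Every $\Gamma$-orbit of embeddings of $T_2$ has length divisible by $D$. The standard basis vectors represent the $\Gamma$-orbits of primitive vectors, so diagonal matrices show that
\begin{equation}\label{stab}
\text{each unit }\equiv1\ (\mathrm{mod}\ 2^a)\text{ is the determinant of an element of }\Gamma\text{ that fixes }T_2\text{ and has }\beta,\gamma\text{ even.}
\end{equation}

We call an odd prime $\ell$ \emph{elliptic} if $\ord_\ell B$ and $\ord_\ell B'$ are both odd. They are then equal and smaller than $\ord_\ell A^2$. So $\ord_\ell\Delta$ is odd, and $E$ acquires good reduction over $\Q_\ell(\ell^{1/4})$. Inertia at $\ell$ therefore acts on the torsion of order prime to $\ell$ through an element $\tau$ with $\tau^2=-1$.

Let $\mathcal F$ be the field generated by the $2$-power torsion of a generic elliptic curve over $\Q(j)$. It has Galois group $\GL_2(\Z_2)$ and constant field $\Q(\mu_{2^\infty})$. It contains $h^{1/8}$, the cube of a Weber function, and it does not contain $2^{1/4}$. Let $H\subset\Gamma$ be open, with $-1\in H$ and $\det H=\Z_2^\times$. Its fixed field is the function field of the modular curve $X_H$. We call the cusps and elliptic points of $X_H$ \emph{special}. The curve $X_\Gamma$ is the $h$-line, with special points $0,\infty,-64$.

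We call $f\in\Q(X_H)$ \emph{admissible} if $y^2=f$ defines $X_{H'}$ for a subgroup $H'\subset H$ of index $2$ with the same two properties. If $G\subset H$, then $E$ gives a rational point of $X_H$, and by the \emph{value} of a function we mean its value at this point. As $H$ is a pro-$2$ group, either $\pm G=H$ or some admissible function has square value.

Each $X_H$ on which we consider admissible functions will be a projective line, with a coordinate for which $h$ is nonconstant and the special points are distinct modulo every odd prime. Attach to each special closed point its primitive integral binary form. The cover $X_{H'}\to X_H$ is branched only at special points. It is unramified at the Gauss valuation of each odd prime, where a generic curve has good reduction. So an admissible function is, up to squares, an element of $W$ times a product of special forms of even total degree. The values of two special forms at a pair of coprime integers have no common odd prime factor. Hence
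\begin{equation}\label{coprime}
\text{if an admissible function has value in }W_3,\text{ then so does each of its forms.}
\end{equation}

\begin{lemma}\label{index2}
If none of $B,B',h$ lies in $W$, then $G=\Gamma$. If exactly one of them lies in $W$ and it is $\sim\pm2$, then $[\Gamma:G]=2$. In both cases every quadratic subfield of $L$ lies in $\Q(\zeta_8,\sqrt B,\sqrt{B'})$, and $D\mid e(T_2)$ when $a\leq2$.
\end{lemma}
\begin{proof}
Let $H$ be $\Gamma$ in the first case, and the subgroup of index $2$ defined by the given relation in the second. Passing to $E'$ if necessary, we may assume that the relation concerns $h$ or $B$.

We first check that $-1$ is a product of squares in $H$. If $H=\Gamma$ or $h\sim\pm2$, then $H$ contains $\sm1{-1}2{-1}$, whose square is $-1$. If $B\sim\pm2$, then $H$ contains matrices $\sm1\beta{2\gamma}{-1}$ of determinants $3$ and $5$. Their squares $-3$ and $-5$ generate the scalars modulo squares.

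So the quadratic characters of $H$ come from $W$ and from admissible functions. We claim that all of them are restrictions of the characters given by $W$, $h$ and $h+64$. This is clear for $\Gamma$. If $B\sim\pm2$, then $h+64=\pm128s^2$ on $X_H$, and the only special points are $\infty$ and the quadratic point $h=0$. If $h=\pm2^7\rho^2$, the special points are $0$, $\infty$ and the quadratic point $h=-64$. Here $\rho$ is not admissible, because $2^{1/4}\notin\mathcal F$. This proves the claim.

By hypothesis no nontrivial character of this kind is trivial on $G$. So $G=H$, and the statement on quadratic subfields follows. If $a\leq2$, the element of determinant $5$ in \eqref{stab} shows that $H$ and $\Gamma$ have the same orbit.
\end{proof}

\begin{proposition}\label{six}
If $E$ has a $3$-isogeny, then $[\Gamma:G]\leq4$.
\end{proposition}
\begin{proof}
A twist of $E$ has a rational point of order $6$, so up to twist $A=1-6t-3t^2$, $B=16t^3$ and $B'=(1-t)^3(1-9t)$. The values $t=\pm\frac13$ give CM curves. Thus Lemma \ref{points} a) with $x=9t$ gives $h\notin W$. If $B,B'\notin W$, then $G=\Gamma$.

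Otherwise we may assume $B\sim c\in\{\pm1,\pm2\}$, and it suffices to show that no admissible function on the curve $h+64=64cs^2$ has square value. If $c\neq1$, the only candidates lie in $Wh$. If $c=1$, we must also consider $s\pm1$. Here $t=u^2$, $s=A/8u^3$ and
$$s\pm1=(1\mp u)^3(1\pm3u)/8u^3.$$
By Lemma \ref{points} a) with $x=\mp3u$, this lies in $W$ only if $t\in\{1,\frac19\}$, and then $E$ is singular.
\end{proof}

\begin{proposition}\label{ten}
Suppose that $E$ has a $5$-isogeny, with character $\lambda$. Then $G(3)=\GL_2(\F_3)$ and $[\Gamma:G]\leq2$. Put $D'=D$ if $a\leq2$, and $D'=D/2$ if $a\geq3$. Then $D'\mid e(T_2)$ and $4D'\mid[\Q(T_2,\zeta_5)\Q(\lambda):\Q]$.
\end{proposition}
\begin{proof}
The curve $X_0(10)$ has a coordinate $x$ with
$$h=\frac{x^5(x-4)}{x+1},\qquad h+64=\frac{(x^2+4)(x^2-2x-4)^2}{x+1}.$$
There is no $30$-isogeny. So if $G(3)\neq\GL_2(\F_3)$, then $h$ is a cube, and $x-4=\eta^3x(x+1)$ with $\eta\in\Q^*$. The discriminant $\eta^6-18\eta^3+1$ of this equation in $x$ is a square. With $u=\eta+1/\eta$, so is $(u-2)(u^3-3u-18)$. Lemma \ref{points} d) gives $u\in\{0,2,3\}$, hence $\eta=1$, and the discriminant is $-16$. This contradiction shows that $G(3)=\GL_2(\F_3)$.

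Apply Lemma \ref{points} c) to $E$ and $E'$. We get $h\not\sim\pm1$, and if $B$ or $B'$ lies in $W_5$ then it is $\sim-2$ or $10$. They cannot both lie in $W_5$: their classes would be $-2$ and $10$, and $4B+B'=A^2$ would have no $5$-adic solution. So at most one of $B,B',h$ lies in $W_5$, and Lemma \ref{index2} applies. It gives $[\Gamma:G]\leq2$ and $D'\mid e(T_2)$. The last claim follows whenever $\sqrt5\notin\Q(T_2)$.

Suppose $\sqrt5\in\Q(T_2)$. Then one of $B,B',h$ lies in $5W$, and $G=\Gamma$. The group $\Gamma\cap\SL_2(\Z_2)$ is topologically generated by $\sm1101$ and $\sm1021$, and $\diag(1,-1)$ conjugates each to its inverse. So the square of any character of $\Gamma$ factors through the determinant. Hence $\zeta_5\notin L$, and $2D$ divides $[\Q(T_2,\zeta_5):\Q]$. This suffices for $a\geq3$.

If $a\leq2$, then \eqref{stab} rules out $B\sim10$ and $B'\sim10$. So $h\in W_5$ and $B\notin W_5$, which yields an elliptic prime $\ell\neq5$. The character $\lambda^2$ is ramified at $\ell$. On the other hand, a character of $\Gal(L(\zeta_5)/\Q)$ is a character of $\Gamma$ times a character modulo $5$, so its square is unramified at $\ell$. Thus $\Q(\lambda)\not\subset L(\zeta_5)$, and this gives the missing factor $2$.
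\end{proof}

If $j(E)$ is a cube, then $h=64z^3$ with $z\in\Q^*$, and $B\sim1+z^3$, $B'\sim1+z^{-3}$. The values $z=\pm1,2,\frac12,-4,-\frac14$ give CM curves, so they are excluded. The next lemma treats the hardest case. We use the following fact from the tables of Cummins and Pauli \cite{cp}: among the congruence subgroups of genus $0$ and $2$-power level, none of index $24$ has $6$ elliptic points of order two, and none of index $48$ has $2$, $8$ or $16$.

\begin{lemma}\label{tree}
Suppose $h=64z^3$ with $z\in W$, and let $N_1\subset G$ be the image of $\Gal(\overline\Q/\Q(\sqrt{-3}))$. Then there is an elliptic prime $\ell\geq5$, and $[\Gamma:N_1]\leq8$. If $G(3)=SD_{16}$, then $F\not\subset L$.
\end{lemma}
\begin{proof}
By Lemma \ref{descent} a), $1+z^3\notin W_3$. This gives the elliptic prime, so $-1=\tau^2$ with $\tau\in N_1$. Also $\det N_1=\Z_2^\times$. Choose a chain
$$\Gamma=H_0\supset H_1\supset\dots\supset H_n=N_1$$
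with steps of index $2$, passing through $G$, in which $H_1\supset G$ is defined by the relation $h\in W$. Write $X_i=X_{H_i}$. For $i<n$ we have $G\subset H_i$, and $X_{i+1}$ is $y^2=f_i$ for an admissible $f_i$ with value $\sim1$ or $-3$. So \eqref{coprime} applies to $f_i$. We must show $n\leq3$, and in each step below we assume that the next function $f_i$ exists.

On $X_1$ we have $h=64c\rho^2$ with $c\in\{\pm1,\pm2\}$. The special points are $0$, $\infty$ and the zeros of $1+c\rho^2$, whose value is not in $W_3$. If $c\neq-1$ this polynomial is irreducible, so $f_1\in W\rho$. For $c=\pm2$ this function is not admissible. So $c=\pm1$, and $z=\pm v^2$, $\rho=v^3$ with $v\in\Q^*$. If $c=-1$, we may replace $\rho$ by $\pm\rho^{\pm1}$ (inversion corresponds to passing to $E'$) and assume that $f_1$ lies in $W\rho$ or $W(1+\rho)$.

We shall say several times that a quadratic point does not split in a double cover. The reason is always the same: $2$ ramifies in its residue field, and the function defining the cover has odd valuation at the prime above $2$.

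\emph{Case 1: $f_1\in W(1+\rho)$.} Then $1+v^3\in W_3$. So the value of $\rho$ is not in $W_3$, by Lemma \ref{descent} a), and neither is that of $1-\rho$. If $n\geq3$, Lemma \ref{points} b) shows that $X_2$ is $1+\rho=2s^2$. Its special points are $\infty$, $s=\pm1$ and the zero of $\rho=2s^2-1$. Since $2(s^2-1)=\rho-1$, we may assume $f_2\in W(s-1)$. The point $2s^2=1$ does not split in $X_3$, and the value of $s+1$ is not in $W_3$. So $f_3$ would be a linear factor of $s+1$ on $X_3$. Then $X_4$ would have genus $0$, index $48$ and $2$ elliptic points, which is impossible.

In the remaining cases $f_1\in W\rho$, so $h=64c'r^4$ on $X_2$, with $c'\in\{\pm1,\pm4\}$. If $n\geq3$ then $z=c'w^4$ with $w\in\Q^*$, and $r=w^3$ or $2w^3$ according as $|c'|=1$ or $4$.

\emph{Case 2: $c'=\pm1$.} The function $r$ is not admissible, since $2^{1/4}\notin\mathcal F$. The elliptic points are the zeros of $1+r^4$ if $c'=1$, and of $1\pm r^2$ if $c'=-1$. By Lemma \ref{descent} a), these polynomials have values outside $W_3$. So $f_2$ can exist only for $c'=-1$, and it is then branched at one cusp and one of the points $r=\pm1$. This would give $X_3$ genus $0$, index $24$ and $6$ elliptic points. Hence $n=2$.

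\emph{Case 3: $c'=-4$.} The elliptic points are the zeros of $1\pm2r^2=1+(\pm2w^2)^3$, and neither value lies in $W_3$. So $f_2\in Wr$, and the two quadratic points do not split in $X_3$. Then $f_3$ would be branched only at the two cusps. This would give $X_4$ genus $0$, index $48$ and $16$ elliptic points.

\emph{Case 4: $c'=4$.} The elliptic points are the zeros of $\phi_\pm=2r^2\pm2r+1$. If neither has value in $W_3$, we argue as in Case 3. Otherwise we may assume that $\phi_+$ does and $\phi_-$ does not. As $\phi_+=r^2+(r+1)^2$, its value is $\sim1$ or $2$. Replacing $r$ by $1/(2r)$ if necessary, that is, passing to $E'$, we may assume that it is a square. Then
$$r=\frac{2\mu}{\mu^2-2\mu-1}$$
for a rational value of the parameter $\mu$ of the conic $y^2=\phi_+$. By Lemma \ref{descent} b), neither $r$ nor $\mu^2-2\mu-1$ has value in $W_3$. So $X_3$ is this conic, and the value of $f_2$ is a square. The zero of $\phi_-$ does not split in $X_3$, since $\phi_+=4r$ there. Thus $f_3$ would lie in $W\mu$, and $X_4$ would have genus $0$, index $48$ and $8$ elliptic points.

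This proves $n\leq3$. Now suppose that $G(3)=SD_{16}$ and $F\subset L$. Then $G=H_{n-1}$, $n\geq2$, and $f_{n-1}$ has value $\sim-3$. By the cases above, $f_{n-1}$ is linear, so $X_n$ is a projective line with coordinate $y$. The group $H_n$ maps onto the quaternion group $Q_8\subset SD_{16}$, and conjugation by $G$ swaps two of the quadratic characters of $Q_8$. These correspond to squarefree polynomials $f(y)$ and $\tilde f(y)=f(-y)$ whose product is not a square.

By Witt's criterion for quaternion extensions \cite{witt}, the quaternion algebras over $\Q(y)$ with parameters $-f,-\tilde f$ and $-1,-1$ are isomorphic. In particular $f$ has no real zero. Since $f\neq\tilde f$, some non-real special point of $X_{n-1}$ splits in $X_n$. In the cases above this happens only for $n=2$ and $c'=4$. There $f$ and $\tilde f$ are rational multiples of $\phi_+$ and $\phi_-$, in some order. The algebra is unramified at a zero of $f$, so $-\tilde f$ is a square in its residue field $\Q(i)$. But there $\tilde f$ is a rational multiple of $r=(\pm1\pm i)/2$, so it has odd valuation at $1+i$. This contradiction finishes the proof.
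\end{proof}

\begin{proposition}\label{cube}
Suppose that $G(3)$ is a $2$-group, and let $N\subset G$ be the image of $\Gal(\overline\Q/F)$. Then $[\Gamma:G]\leq8$, and the following hold.
\begin{itemize}
\item[a)] If $G(3)\neq SD_{16}$, then $[\Gamma:G]\leq2$. Moreover $[F(T_2):\Q]$ is divisible by $D$, and by $2D$ if $a\leq1$.
\item[b)] If $G(3)=SD_{16}$, then $[\Gamma:N]\leq32$, and $-1\in N$ if equality holds.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose first that $z\notin W$. By Lemma \ref{points} b), Lemma \ref{index2} applies. If $[\Gamma:G]=2$, then $z\notin W_3$ by Lemma \ref{descent} a). In that case $\sqrt{-3}\notin L$, and therefore $[F\cap L:\Q]\leq2$. So $[\Gamma:N]\leq16$, whether or not $G=\Gamma$.

In case a), $G(3)$ normalizes a split Cartan subgroup. So $\xi=j(E)^{1/3}$ has the form $3(t+1)(t-3)/t$ by \cite{zyw}, and $\xi^2+12\xi+144$ is a square. As $\xi=16z^2+4/z$, this number equals
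$$16(z^2-z+1)(4z^2+2z+1)^2/z^2.$$
By Lemma \ref{points} a) and b), $z\notin W$ and none of $z,B,B'$ is $\sim-3$. If $[\Gamma:G]=2$, the claims follow from Lemma \ref{index2} and $\sqrt{-3}\notin L$. If $G=\Gamma$ and $a\leq1$, then \eqref{stab} shows that the quadratic subfields of $\Q(T_2)$ lie in $\Q(\sqrt B,\sqrt{B'})$, so again $\sqrt{-3}\notin\Q(T_2)$. This proves a).

There remains case b) with $z\in W$. Lemma \ref{tree} gives $[\Gamma:N_1]\leq8$ and $[N_1:N]\leq4$. The group $\Gal(FL/L)$ is a nontrivial normal subgroup of $SD_{16}$, so it contains $-1$. The element $\tau^2$ acts as $-1$ on both $E[3]$ and $E[2^\infty]$. Multiplying the two gives $-1\in N$.
\end{proof}

We now drop the assumption on the $2$-torsion and turn to the primes $3$ and $5$.

\begin{lemma}\label{three}
\begin{itemize}
\item[a)] If $3\nmid d$ and $E(K)$ has a point of order $9$, then $E(K)_{tors}\simeq(9)$.
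\item[b)] Suppose $G(3)=\GL_2(\F_3)$, and let $P$ have order $3$. Let $T$ be a finite subgroup such that $E$ has a $p$-isogeny for every $p$ dividing $|T|$, or a $5$-group with $G(5)\subset{\rm 5Ns}$. Then $e(T\oplus\langle P\rangle)=8e(T)$.
\item[c)] Suppose $G(3)$ is $D_4$ or $SD_{16}$. Then the quadratic subfields of $F$ are unramified at $5$. If $E$ has a $5$-isogeny with character $\lambda$, then $\Q(\lambda^2)\not\subset\Q(\sqrt5)$.
\end{itemize}
\end{lemma}
\begin{proof}
a) Let $\Pi$ be the largest normal pro-$3$ subgroup of $G(3^\infty)$. It lies in the image of $\Gal(\overline\Q/K)$, so $E(K)[3^\infty]$ is contained in the Galois module $V=E[3^\infty]^\Pi$. The quotient $G(3^\infty)/\Pi$ is $\GL_2(\F_3)$ or a $2$-group, so $\zeta_9\notin\Q(V)$ and $E[9]\not\subset V$. Hence $3V[9]$ is the kernel of a $3$-isogeny.

Galois then acts on $V$ through two characters of order at most $2$, and $V$ is the $3$-primary torsion over $\Q(\sqrt{-3})$ of a quadratic twist of $E$. By \cite[Theorem 2]{naj}, $V\simeq(9)$. So a twist of $E$ has a rational point of order $9$. Now \eqref{mazur} and Theorem \ref{known} a), b) and d) exclude all other primes.

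b) The Galois group of the normal closure of $\Q(T)$ has nilpotent commutator subgroup or order prime to $3$, so it has no quotient $S_4$. The mod $3$ image over this field is therefore a normal subgroup of $\GL_2(\F_3)$ not contained in $\{\pm1\}$. It contains $Q_8$, which is transitive on the points of order $3$.

c) The inertia group at $5$ is a cyclic subgroup of $Q_8$. Frobenius has determinant $-1$, and it commutes with inertia because $5\equiv1\pmod4$. If a quadratic subfield were ramified, inertia and Frobenius would generate the Frattini quotient $(\Z/2\Z)^2$ of $G(3)$. They would then generate the nonabelian group $G(3)$, which is absurd.

Suppose $\Q(\lambda^2)\subset\Q(\sqrt5)$. Then a twist of $E$ or of the isogenous curve has a rational point of order $5$, and so is semistable away from $5$. Its mod $3$ image is still $D_4$ or $SD_{16}$, and has no nontrivial unipotent element. The biquadratic subfield of its $3$-division field is then unramified outside $3$. No such field exists.
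\end{proof}

\begin{lemma}\label{five}
If $G(5)={\rm 5Ns}$, then $G(5^\infty)$ has index $1$ or $5$ in the preimage of $G(5)$. If $G(5)={\rm 5Ns.2.1}$, then this index is $1$ and $G(3)=\GL_2(\F_3)$.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.1.6]{rszb}, either the index is $1$, or the image is the group 25.75.2.1, or $G(25)$ normalizes a non-split Cartan subgroup. The group 25.75.2.1 has index $5$ in the preimage of 5Ns. Its kernel of reduction consists of the matrices $1+5X$ in which $X$ has equal diagonal entries, as this is the only invariant hyperplane on which the trace is nonzero.

In the third case $G(5)={\rm 5Ns.2.1}$, and the non-split Cartan algebra is spanned by $1$ and an antidiagonal matrix. By the Schur--Zassenhaus theorem, $G(25)$ is conjugate to a subgroup of 25.75.2.1. The corresponding modular curve has only one non-CM rational point \cite{bdmtv}, and its mod $5$ image is 5Ns \cite[Table 1]{rszb}. So the third case does not occur.

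In 5Ns.2.1, an element of non-square determinant has no eigenvalue in $\F_5$. So $E[5]$ is irreducible over $\Q_5$, the reduction at $5$ is potentially supersingular, and $\ord_5j(E)>0$. If $j(E)$ were a cube, a quadratic twist would have good supersingular reduction, and inertia would have image of order $24$ \cite[\S1.11]{ser}. This is impossible, so $G(3)$ is not a $2$-group. By Theorem \ref{known} d) there is no $3$-isogeny.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first prove that the conditions are necessary. Propositions \ref{cm} and \ref{cm3} settle the CM case, so let $E$ have no CM and put $T=E(K)_{tors}$. We say that $T$ is \emph{allowed} if it satisfies one of the conditions of Theorem \ref{main} with $e(T)$ in place of $d$. In the next three lemmas we assume $3\nmid d$. By Lemma \ref{three} a) we may then assume $T_3\subset E[3]$. If $T_3=E[3]$, then $G(3)$ is a $2$-group.

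\begin{lemma}\label{large}
If $T_p\neq0$ for some $p\geq7$, then $G(3)=\GL_2(\F_3)$, and $T$ is allowed by one of rows 9--12.
\end{lemma}
\begin{proof}
By Theorem \ref{known}, $p\leq17$ and $E$ has a $p$-isogeny. The order of $\lambda$ is prime to $3$. So it divides $2$ if $p=7$, and by \eqref{mazur} it equals $4$ if $p=13$. For these two primes $T_p$ is cyclic, because $3\mid p-1$. The curve has no isogeny of another prime degree. For $p=7$, a $3$-isogeny would give a twist of $E^*$ a point of order $21$ over a quadratic field, contrary to \cite[Theorem 2]{naj}. The other cases follow from Theorem \ref{known} a).

We claim that $G(\ell)$ is not a $2$-group for $\ell=3,5$. If $p=11$ or $17$, then $\ord_pj(E)\in\{1,2\}$, so inertia at $p$ contributes an element of order $3$. If $p=7$ or $13$, the parametrizations in \cite{zyw} give
$$j(E^*)=\frac{J(\eta)}{\eta},\qquad\eta=\frac{t^3-8t^2+5t+1}{t(t-1)}\quad\text{or}\quad\eta=\frac{t^3-4t^2+t+1}{t(t-1)},$$
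where $J\in\Z[\eta]$ is monic of degree $p+1$. Write $t=u/v$ in lowest terms. At each prime dividing $uv(u-v)$, the valuation of $j(E^*)$ is $-p$ times that of $uv(u-v)$. If $\ell\nmid|G(\ell)|$, the theory of the Tate curve shows that these valuations are divisible by $\ell$. Then $u$, $v$ and $u-v$ are nonzero $\ell$th powers, contradicting Fermat's Last Theorem for exponent $3$ or $5$.

So $G(3)=\GL_2(\F_3)$ and $T=T_p\oplus C$. By Lemma \ref{basic} b) and Theorem \ref{known} c), $e(T_p)$ is divisible by the $p$-part of $\delta(T_p)$. It is divisible by $4$ for $p=13$. For $p=11$ and $17$ it is divisible by $5$ and $8$, and by $10$ and $64$ if $T_p$ is not cyclic. Lemma \ref{three} b) accounts for $C$.
\end{proof}

\begin{lemma}\label{odd}
If $T=T_3\oplus T_5$, then $T$ is allowed.
\end{lemma}
\begin{proof}
If $T_5=0$, use a) or row 1. Let $T_5\simeq(5^a,5^b)\neq0$. When we write ``$x$ or $y$'' for a divisor of a degree, $x$ applies if $a=0$ and $y$ if $a>0$. Condition c) with $q=11$, where $3$ and $5$ split, asks for the factor $5^{b-1}$ or $5^{a+b-2}$, together with
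\begin{equation}\label{eleven}
8\text{ or }32\ \text{ if }T_3=0,\qquad16\text{ or }64\ \text{ if }T_3\simeq(3),\qquad32\text{ or }128\ \text{ if }T_3\simeq(3,3).
\end{equation}

Suppose first that $E$ has a $5$-isogeny. By Theorem \ref{known} c), $e(T)$ has the power of $5$ required in row 6 and in c). If the isogeny class contains no $25$-isogeny, it also has the power required in rows 7 and 8. If $a>0$, then $\zeta_5\in\Q(T)$. So when $T_3=0$ or $G(3)=\GL_2(\F_3)$, Lemma \ref{three} b) gives row 6, or else $T_5\simeq(5)$ and a) or row 7 applies. From now on let $T_3\neq0$.

If $E$ has a $3$-isogeny, then $T_3\simeq(3)$ and there is no $25$-isogeny in the class, since there are no isogenies of degree $45$ or $75$. Moreover $e(T)$ is even, since otherwise $E^*$ would have a rational point of order $15$. This gives row 7.

If $G(3)$ is $D_4$ or $SD_{16}$, Lemma \ref{three} c) shows that $\Q(T_5)$ contains an abelian field of degree $4$ or $16$, namely $\Q(\lambda)$ or $\Q(\lambda)(\zeta_5)$. Its quadratic subfields are real. The field $\Q(T_3)$ is not abelian, so $e(T)$ is divisible by $8$ or $32$. For $T_3\simeq(3)$ this gives row 6, or row 7 if $T_5\simeq(5)$.

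Let $T_3\simeq(3,3)$. Then $\Q(T)$ contains an abelian field of degree $8$ or $32$, obtained by adjoining $\sqrt{-3}$. The commutator subgroups of $D_4$ and $SD_{16}$ have orders $2$ and $4$. For $SD_{16}$ we thus get \eqref{eleven}. For $D_4$ we get $16$ or $64$. In that case the class contains no $25$-isogeny, because by Theorem \ref{known} d) it contains at most two $j$-invariants. This gives row 8.

Now suppose that $E$ has no $5$-isogeny. The orbits of $1+5M_2(\Z_5)$ on embeddings of $T_5$ have length $5^{2b-2}$ or $5^{2a+2b-4}$. If $G(5)={\rm 5Ns.2.1}$, Lemmas \ref{five} and \ref{three} b) give row 6, or a) or row 7 if $T_5\simeq(5)$.

If $G(5)={\rm 5Ns}$, Lemma \ref{five} gives the power of $5$ required in c), and $e(T_5)$ is divisible by $8$ or $32$. There is no $3$-isogeny. The field $\Q(E[5])$ has exactly three quadratic subfields, one of them $\Q(\sqrt5)$. Every $2$-group quotient of $G(3)$ of order at least $4$ maps onto $(\Z/2\Z)^2$, and $\GL_2(\F_3)$ has no such quotient. So Lemma \ref{three} c) gives $[F\cap\Q(E[5]):\Q]\leq2$. Since $e(T_3)$ is divisible by $4$ if $T_3\simeq(3)$ and by $8$ if $T_3\simeq(3,3)$, we obtain \eqref{eleven}.
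\end{proof}

\begin{lemma}\label{even}
If $T_2\neq0$, then $T$ is allowed.
\end{lemma}
\begin{proof}
As $3\nmid d$, the curve has a rational point of order $2$. By Lemma \ref{large}, $T=T_2\oplus T_3\oplus T_5$. Write $T_2\simeq(2^a,2^b)$.

If $T_5\neq0$, then $E$ has a $5$-isogeny by Theorem \ref{known} d), and there is no $25$-isogeny in its class. Proposition \ref{ten}, Theorem \ref{known} c) and Lemma \ref{three} b) give row 5. From now on let $T_5=0$.

The index of $G(2^\infty)$ is a multiple of $3$, so it divides $96$. If $T_3=0$, this gives row 2, unless $T\in\Phi(1)$ or $T\simeq(4,4)$. In the last case $i\in\Q(T)$ and row 1 applies.

If $T_3\simeq(3)$ and $b=1$, then $T\in\Phi(1)$. For $b\geq2$, row 3 requires $D/4$ to divide $e(T)$. This follows from Lemma \ref{three} b) if $G(3)=\GL_2(\F_3)$, from Proposition \ref{six} if $E$ has a $3$-isogeny, and from Proposition \ref{cube} a) if $G(3)=D_4$. If $G(3)=SD_{16}$, then $e(T)$ is a power of $2$, and $e(T)\geq8[F(T_2):F]\geq8D/32$ by Proposition \ref{cube} b).

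Finally let $T_3\simeq(3,3)$, so that $e(T)$ is a power of $2$. It is enough to reach one of the bounds
\begin{equation}\label{bounds}
2D\ \ (\text{row }4),\qquad16\varphi(2^a)\varphi(2^b)\ \ (q=7),\qquad2^{a+b+1}\text{ for }T_2\simeq(4,4),(4,8)\ \ (q=1).
\end{equation}
If $G(3)\neq SD_{16}$, Proposition \ref{cube} a) gives the first bound for $a\leq1$, the third for $(4,4)$, and the second in all other cases.

Let $G(3)=SD_{16}$. For a $2$-group $S$ put $o(S)=[F(S):F]$. Then $e(T)=16\,o(T_2)$, and $o(S)\geq D(S)/32$ by Proposition \ref{cube} b). For $a\geq2$ this gives the second bound if $a+b\geq6$, and the third if $T_2\simeq(4,8)$. For $T_2\simeq(4,4)$ we have $o(T_2)\geq2$, because either $[\Gamma:N]\leq16$ or $-1\in N$. If $a\leq1$ and $b\leq2$, then $2D\leq16$.

There remains the case $a\leq1$, $b\geq3$. Let $P\in T_2$ have order $2^b$. By Lemma \ref{points} b), neither $B$ nor $B'$ is a square, so $E$ has no $4$-isogeny. Hence $\langle P,\sigma P\rangle$ contains a subgroup $(2^{b-1},2^b)$ for some $\sigma\in G$. As $F/\Q$ is Galois, $\langle P\rangle$ and $\langle\sigma P\rangle$ have the same degree over $F$. Therefore
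$$o(\langle P\rangle)^2\geq D\big((2^{b-1},2^b)\big)/32=2^{4b-10}.$$
So $o(T_2)\geq2^{2b-5}$. This gives the second bound for $b\geq4$, and the first for $T_2\simeq(8)$.

For $T_2\simeq(2,8)$ we need $o(T_2)\geq4$. Otherwise $S=T_2+\sigma T_2$ has $o(S)\leq4$. This forces $S\simeq(4,8)$, $o(S)=4$ and $[\Gamma:N]=32$. Then $-1\in N$, so $N$ acts on each of $T_2$ and $\sigma T_2$ through $\pm1$. These two groups share a point of order $4$, so the signs agree and $o(S)=2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{threed}
If $d$ is odd and $9\nmid d$, then $T$ is allowed.
\end{lemma}
\begin{proof}
By the three previous lemmas, applied to $\Q(T)$, we may assume $3\mid e(T)$. If no prime $p\geq5$ divides $|T|$, then $e(T)=3$ and \eqref{cubic} applies. Otherwise Theorem \ref{known} shows that there is exactly one such prime, that $p\leq13$, and that $E$ has a $p$-isogeny. The group $T_p$ is cyclic since $d$ is odd.

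If $p\neq11$, the subgroup $T_2\oplus T_3\oplus(p)$ of $E^*(K)$ has degree dividing $3$. By \eqref{cubic} it is $(5)$, $(10)$, $(7)$, $(14)$, $(21)$, $(2,14)$ or $(13)$. If $p=11$, then $5\mid e(T)$ and $T_3=0$. Moreover $|T_2|\leq2$, because $\Delta(E)<0$ and $E$ has no point of order $44$ of odd degree \cite[\S3.4]{bgrw}. With Theorem \ref{known} c), this gives a) or one of rows 6, 9, 10, 13 and 14.
\end{proof}

This proves necessity. The groups in c), d) and e) occur by Propositions \ref{cm} and \ref{cm3}, and those in a) by Lemma \ref{basic} c). The next result completes the proof of Theorem \ref{main}.

\begin{proposition}\label{exist}
Every group $T$ in Table \ref{tab1} belongs to $\Phi_\Q(\delta(T)/g)$.
\end{proposition}
\begin{proof}
Row 1 and the group $(18)$ are in \cite{naj}. For each other entry we give a non-CM curve $E$ with a subgroup $T_0$ such that $e(T_0)=\delta(T_0)/g$.
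\begin{itemize}
\item Rows 2, 3 and 9: a rational subgroup $(2,8)$, $(12)$ or $(7)$, and $(16)$ over a quadratic field \cite{naj}.
\item Row 4: $(3,6)$ on 14A1 over $\Q(\sqrt{-3})$.
\item Row 5: the rational subgroup $(10)$ of 66C1, and its sum with $E[8]$. This curve has $B\sim-2$, so $e(E[8])=256$.
\item Row 6: $(25)$ on 11A3 in degree $5$, and $(5,5)$ on 11A1 over $\Q(\zeta_5)$.
\item Row 7: $(15)$ on 50B1 over $\Q(\sqrt5)$ \cite{naj}, and $(5,15)$ over its $5$-division field, of degree $20$.
\item Row 8: a curve of conductor $338$ with $j=11^3/2^3$, so that $G(3)=D_4$. It corresponds to $t=-8$ in the parametrization $j=(t^2+10t+5)^3/t$ of $X_0(5)$. The cover $X_1(5)$ is $y^2=t^2+22t+125$, so $\Q(\lambda^2)=\Q(\sqrt{13})$. The real quadratic subfield of $F$ is unramified outside $3$ and $13$, so it is also $\Q(\sqrt{13})$. This gives $(3,15)$ in degree $16$ and $(15,15)$ in degree $320$.
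\item Rows 10--12: $(11)$, $(11,11)$, $(13)$, $(17)$ and $(17,17)$, in degrees $5$, $110$, $4$, $8$ and $1088$ \cite[Tables 1 and 2]{gn}.
\item Rows 13 and 14: $(50)$ and $(22)$ in degree $15$, obtained by adding a point of order $2$ to the groups $(25)$ and $(11)$ above, and the torsion groups $(13)$, $(14)$, $(2,14)$ and $(21)$ over cubic fields \cite{naj}.
\end{itemize}
Given $T$, choose $T_0$ from the same entry, and in rows 6--12 choose it cyclic or not at the prime $p\geq5$ according as $T$ is. Embed $T$ in $E(\overline\Q)$ so that it contains $T_0$. By Lemma \ref{basic} a), $e(T)\leq\delta(T)/g$.

In rows 2--4 both sides are powers of $2$, so $e(T)$ divides $\delta(T)/g$. In the other rows equality holds. Indeed, the required power of $p$ divides $e(T)$ by Theorem \ref{known} c). The summand $C$ contributes its full factor by Lemma \ref{three} b), since $G(3)=\GL_2(\F_3)$ for the curves concerned. The remaining factor divides $e(T_0)$, or comes from Proposition \ref{ten} in row 5.

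It remains to show that $T'=E(\Q(T))_{tors}$ equals $T$. Since $e(T')=e(T)$, the lemmas of this section apply to $T'$.

In row 2 we have $[\Gamma:G]=32$. Propositions \ref{six}, \ref{ten} and \ref{cube} show that $G(3)=\GL_2(\F_3)$ and that $E$ has no $5$-isogeny. So $T'$ is a $2$-group, by Lemma \ref{three} b). In rows 3--5, the group $T'$ lies in the same row as $T$, by Proposition \ref{ten} and the absence of isogenies of degrees $30$ and $36$. In rows 2 and 3 the bound $e(T')\geq\delta(T')/96$ now gives $T'=T$. In rows 4 and 5 we have $e(T')\geq\delta(T')/144$, and $e(T')\geq\delta(T')/72$ if $T'\not\supset(4,4)$. This also gives $T'=T$, because $\delta(T')\geq4\delta(T)$ whenever $T'\supsetneq T$ and $T'\supset(4,4)$.

In rows 6--14, Lemmas \ref{large}, \ref{odd} and \ref{threed} place $T'$ in an entry with the same prime $p\geq5$ and some value $g'$, with $\delta(T')/g'\leq e(T)$. So $\delta(T')/\delta(T)\leq g'/g\leq5$. Enlarging the odd part of a group multiplies $\delta$ by at least $6$, so $T'/T$ is a $2$-group. In rows 6--12 we have $T'_2=0$, since $E(\Q)[2]=0$ and $3\nmid e(T)$. In rows 13 and 14 the only remaining possibility is $T\simeq(2\cdot7^b)$ and $T'\simeq(2,2\cdot7^b)$. This does not happen, because $[\Q(T):\Q(T_0)]$ is odd and $E[2]$ is not defined over $\Q(T_0)$.
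\end{proof}

\section{The remaining degrees and Serre's uniformity question}\label{sec:serre}

Serre asked whether $G(p)=\GL_2(\F_p)$ for every non-CM curve $E/\Q$ and every $p>37$. The open case is that of the normalizer of a non-split Cartan subgroup. It plays no role in Theorem \ref{main}, because the points of order $p$ then have degree $p^2-1$, a multiple of $24$. The following observation, in the spirit of the conditional statements in \cite{gn}, shows that it cannot be avoided in general.

\begin{proposition}
Let $p>37$ be a prime that splits in all nine imaginary quadratic fields of class number one. Some group in $\Phi_\Q(2(p^2-1))$ contains $(p,p)$ if and only if there is a non-CM curve $E/\Q$ with $G(p)\neq\GL_2(\F_p)$.
\end{proposition}
\begin{proof}
The first condition says that $|G(p)|$ divides $2(p^2-1)$ for some $E/\Q$. If $E$ has CM, then $2(p-1)^2$ divides $12|G(p)|$ by \eqref{cmdeg}. We would get $p-1\mid12(p+1)$, hence $p-1\mid24$, which is false. If $E$ has no CM, then $G(p)$ is either $\GL_2(\F_p)$ or contained in the normalizer of a non-split Cartan subgroup \cite[Section 3]{gn}. This normalizer has order $2(p^2-1)$.
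\end{proof}

These primes have density $2^{-9}$. An explicit description of $\Phi_\Q(d)$ for all $d$ divisible by $48$ would therefore decide Serre's question for a positive proportion of primes. This obstacle does not apply to the other degrees outside the range of Theorem \ref{main}, such as $d=12$, and we leave those untreated.

\end{document}
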